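# No Constant-Factor Approximation for Orienteering and Discounted-Reward TSP in Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that collecting one-time rewards in a Markov decision process (MDP) is NP-hard to approximate within any constant factor, both under a time limit and under discounting. Thus the constant-factor guarantees of Blum, Chawla, Karger, Lane, Meyerson and Minkoff do not extend to probabilistic transitions, the setting that motivated their work. The result holds when every state has reward one and the transition graph is a tree. It also holds for the MDP versions of $k$-TSP and minimum latency.

We first encode shortest common supersequences in a sampling game, in which it is hard to draw almost all items cheaply. We then place a copy of the game at every internal node of a tree, so that small losses at each level add up to the loss of almost the whole reward. Quantitatively, the lower bound is a power of $\log\log\log n$. This is the right form on trees, where we give an $O(\log\log\log n)$-approximation under a budget on the expected time.

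**Keywords:** hardness of approximation, orienteering, Markov decision processes, shortest common supersequence

## 1 Introduction

Orienteering asks for a walk of bounded length that collects as much reward as possible, where each location pays only on its first visit. It is one of the basic budgeted routing problems.

For undirected graphs with a given start vertex, the first constant-factor approximation was found in 2003 by Blum et al. [BCK+07]. They obtained a constant also for Discounted-Reward TSP, in which a reward reached at time $t$ is multiplied by $\gamma^t$. The factor for Orienteering was later reduced to $2+\varepsilon$ [CKP12]. Constant factors are likewise known for $k$-TSP [Gar05] and minimum latency [BCC+94]. Directed graphs took much longer, but recent preprints give constant factors for directed latency [BM25] and for directed $k$-tour and orienteering [Dir26].

The problem that Blum et al. set out from is more general. A robot's moves have random outcomes, so it navigates a Markov decision process rather than a graph. One-time rewards defeat the usual dynamic program, because the state must record which rewards remain. Blum et al. treated the deterministic case and asked whether their results can be generalized to probabilistic transitions.

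Here much less is known. For horizon $H$, Rohwedder and Zenklusen [RZ26] give an $O(H^\varepsilon)$-approximation in polynomial time and an $O(\log H)$-approximation in quasi-polynomial time, even for submodular rewards. Submodular rewards admit no constant factor under standard assumptions [CP05, PMZK24]. That lower bound, however, comes from the reward function and holds already without randomness. For ordinary one-time rewards we are aware only of hardness of exact optimization (see also [GHSS22, NO23]) and of the APX-hardness inherited from graphs.

We show that randomness alone rules out a constant factor. Consider an MDP with $n$ states in which every step takes one unit of time. Let $\tau_v$ be the time of the first visit to state $v$, and let $R(t)=|\{v:\tau_v\le t\}|$. We study the following problems, with $H$ given in unary and $\gamma$ part of the input.

- *Orienteering:* maximize $\mathbb E R(H)$.
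- *Soft Orienteering:* maximize $\mathbb E R(\tau)$ over policies that stop at a time $\tau$ with $\mathbb E\tau\le H$.
- *Discounted-Reward TSP:* maximize $\mathbb E\sum_v\gamma^{\tau_v}$.
- *$k$-TSP:* minimize the expected time until $k$ states have been visited.
- *Minimum Latency:* minimize $\mathbb E\sum_v\tau_v$.

In a *tree MDP*, the states form a rooted tree and the process starts at the root. Every non-root state has a *retreat* action, which leads to its parent with certainty. Every other action either stays put or leads to a child.

**Theorem 1.1.** *For each of the five problems, it is NP-hard to approximate the optimum value within any constant factor, even on tree MDPs. Moreover, for some $\kappa>0$, no polynomial-time algorithm achieves the factor $(\log\log\log n)^\kappa$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.*

Unless $\mathrm{NP}=\mathrm{RP}$, the theorem also excludes constant-factor algorithms that only execute a policy and never report its value (Section 6). All of these statements follow from one gap theorem, which shows in addition that a constant factor of extra time does not help.

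**Theorem 1.2.** *For every integer $g\ge2$, given a tree MDP and an integer $H$ in unary, it is NP-hard to distinguish the following cases.*

- **Yes:** *Some policy returns to the root within $H$ steps, having visited each state with probability at least $1/2$.*
- **No:** *Every policy that stops at a time $\tau$ of finite expectation satisfies*
$$\mathbb E R(\tau)\le\frac ng\Big(1+\frac{\mathbb E\tau}{H}\Big).$$

The triple logarithm is not an artifact of the reduction.

**Theorem 1.3.** *Soft Orienteering on tree MDPs has a randomized polynomial-time $O(\log\log\log n)$-approximation algorithm.*

### 1.1 Overview of the proof and organization

At a single node of a tree MDP, the policy plays a *sampling game*: it repeatedly chooses a distribution and draws a child from it. Part I shows that it is hard to draw all but a tiny fraction $\varepsilon$ of the children cheaply.

The source of hardness is the order in which information arrives. A group of items is collected in stages. Each stage concentrates a higher sampling rate on a much smaller set, so it is useful only after the previous stage has revealed the survivors. One action serves stages of several groups at once. A good strategy is therefore essentially a short common supersequence of the groups' stage sequences. Section 3 provides suitable hard supersequence instances, and Section 4 builds the game.

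Missing an $\varepsilon$ fraction of the reward does not matter to an approximation algorithm. Part II makes it matter by stacking $\Theta(1/\varepsilon)$ levels of the game. A policy that reaches a constant fraction of the leaves must then draw almost all children on a typical level.

Part III gives the algorithm, and Section 9 lists open questions.

## 2 Preliminaries

An MDP has a finite set of states, a start state, and a finite nonempty set of actions at each state. An action is an explicitly listed rational distribution of the next state. A policy chooses actions, and decides when to stop, using the entire history and private random bits. We write $[M]=\{1,\dots,M\}$, and $\log$ has base two.

We use two known results. For a graph $\Gamma$, let $h(\Gamma)$ be its number of vertices plus its vertex cover number.

**Fact 2.1** ([AK00, CC06]). *There is $\eta_0>0$ such that, given a cubic graph $\Gamma$ and an integer $h$ with $|V(\Gamma)|\le h\le2|V(\Gamma)|$, it is NP-hard to distinguish $h(\Gamma)\le h$ from $h(\Gamma)\ge(1+\eta_0)h$.*

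This is the gap hardness of vertex cover in cubic graphs. Adding $|V(\Gamma)|$ preserves a constant gap because every vertex cover has at least $|V(\Gamma)|/2$ vertices.

**Fact 2.2.** *For every $\delta\in(0,1)$ there is $d\le(2/\delta)^{O(1)}$ with the following property. Given a finite set $W$, one can construct in time $\mathrm{poly}(|W|,d)$ a multiset $P$ of ordered pairs from $W$ such that:*

- *every element is first in exactly $d$ pairs and second in exactly $d$ pairs;*
- *$P$ meets $W'\times W''$ whenever $W',W''\subseteq W$ both have size at least $\delta|W|$.*

To obtain $P$, take an explicit constant-degree expander on $W$ [Din07, Section 2]. Raise it to a power whose nontrivial normalized eigenvalues have absolute value below $\delta$, and apply the expander mixing lemma.

**Definition 2.3.** A *sampling game* consists of a finite set $X$ of items and a finite set of actions. A play of action $a$ draws item $x$ with probability $p_a(x)$, and draws nothing with the remaining probability. A *strategy* chooses actions adaptively, possibly at random, until it stops. We write $N$ for its number of plays and $\mu$ for the fraction of items it never draws. We only consider strategies with $\mathbb EN<\infty$.

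# Part I. A Hard Sampling Game

In this part we show that drawing almost all items is hard to approximate. The permitted fraction $\varepsilon$ of missed items must be independent of the input size, since $1/\varepsilon$ will become the depth of a tree. We therefore need supersequence instances with bounded word length and a bounded number of occurrences of each letter.

## 3 Supersequences with Bounded Occurrences

A *$(K,D)$-system* $\mathcal S=(A,W)$ consists of an alphabet $A$ and a multiset $W$ of words. Every word consists of $K$ distinct letters, and every letter occurs in exactly $D$ words. In particular, $K|W|=D|A|$.

Let $\mathrm{scs}(\mathcal S)$ be the minimum length of a string containing every word as a subsequence. Clearly $\mathrm{scs}(\mathcal S)\ge|A|$. If a string $\sigma$ contains all but $z$ words, then appending those words gives
$$\mathrm{scs}(\mathcal S)\le|\sigma|+Kz.\tag{3.1}$$

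**Theorem 3.1.** *For every $G\ge2$ there are $K\le G^{O(1)}$ and $D\le2^{G^{O(1)}}$ such that, given a $(K,D)$-system $\mathcal S$ and an integer $c\ge|A|$, it is NP-hard to distinguish $\mathrm{scs}(\mathcal S)\le c$ from $\mathrm{scs}(\mathcal S)\ge Gc$. Both $c$ and the running time of the reduction from Fact 2.1 are at most $|V(\Gamma)|^{G^{O(1)}}$.*

Without the bound on occurrences, hardness for every constant is due to Jiang and Li [JL95]. We use their idea of self-improvement by a product, and we thin the product with an expander in the spirit of [AFWZ95].

**Lemma 3.2.** *Fix $\eta\in(0,1/3)$. Given a cubic graph $\Gamma$ and a $(K,D)$-system $\mathcal S=(A,W)$ with $|A|\ge1/\eta$, one can construct in polynomial time a $(2K,D')$-system $\mathcal S'$ on $V(\Gamma)\times A$ such that*
$$(1-3\eta)\,h(\Gamma)\,\mathrm{scs}(\mathcal S)\le\mathrm{scs}(\mathcal S')\le h(\Gamma)\,\mathrm{scs}(\mathcal S).$$
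*Here $D'\le(2D/\eta)^{O(1)}$ depends only on $D$ and $\eta$.*

*Proof.* For a vertex $u$ and a string $w$ over $A$, let $w^u$ be obtained by replacing each letter $a$ with $(u,a)$. Apply Fact 2.2 to $W$ with $\delta=\eta/D$. The system $\mathcal S'$ contains the concatenation $w^u\bar w^v$ for every $(w,\bar w)\in P$ and every ordered pair $(u,v)$ of adjacent vertices. Each letter occurs in exactly $D'=6dD$ words.

*Upper bound.* Let $C$ be a minimum vertex cover. List the vertices of $C$, then the other vertices, then $C$ again. This list has length $h(\Gamma)$ and contains every ordered adjacent pair as a subsequence. Replace each entry $u$ with $\sigma^u$, where $\sigma$ is a shortest supersequence for $\mathcal S$.

*Lower bound.* Put $s=\mathrm{scs}(\mathcal S)$ and $b=\lfloor(1-\eta)s\rfloor\ge1$. By (3.1), a string of length at most $b$ misses at least $\eta s/K\ge\eta|A|/K=\delta|W|$ words.

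Let $\sigma$ be a supersequence for $\mathcal S'$. Call a letter $(u,a)$ a $u$-letter. For each $u$, the $u$-letters of $\sigma$ form a supersequence for $\mathcal S$, so there are at least $s$ of them. Let $C$ be the set of vertices $u$ with more than $2b$ such letters.

We claim that $C$ is a vertex cover. Suppose that $u,v\notin C$ are adjacent. By symmetry, assume that the $b$-th $v$-letter precedes the $b$-th $u$-letter, and cut $\sigma$ just after the latter. The prefix has $b$ $u$-letters, and the suffix has at most $b$ $v$-letters. By the choice of $P$, there is $(w,\bar w)\in P$ such that the prefix misses $w^u$ and the suffix misses $\bar w^v$. Then $\sigma$ misses $w^u\bar w^v$, a contradiction.

Since $s\ge1/\eta$, we have $2b+1\ge(2-3\eta)s$. Hence
$$|\sigma|\ge s|V(\Gamma)|+(1-3\eta)s|C|\ge(1-3\eta)h(\Gamma)s.\qquad\square$$

*Proof of Theorem 3.1.* Fix $\eta$ with $\theta=(1-3\eta)(1+\eta_0)>1$. Start with $\lceil1/\eta\rceil$ letters, each forming a one-letter word. Apply Lemma 3.2 with the same graph $r=\lceil\log_\theta G\rceil$ times, and let $c=\lceil1/\eta\rceil h^r$. Then $c\ge|A|$, and the two cases of Fact 2.1 give $\mathrm{scs}\le c$ and $\mathrm{scs}\ge\theta^rc\ge Gc$, respectively.

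Each application doubles $K$ and multiplies $\log(2D)$ by at most a constant. As $r=O(\log G)$, the size bounds follow. $\square$

## 4 From Supersequences to Sampling

**Theorem 4.1.** *For all $K,D$ there are numbers $\varepsilon,M,T_0$ such that $1/(4\varepsilon)$, $M$ and $T_0$ are positive integers bounded by $2^{(2KD)^{O(K)}}$, $M\ge K$, and the following holds.*

*For every $(K,D)$-system $\mathcal S=(A,W)$ and every positive multiple $T$ of $T_0$, there is an explicit sampling game $\mathcal G_T$ on $X=W\times[M]$, with at most $|A|2^{DM}$ actions, such that:*

*(a) Some strategy makes $T\cdot\mathrm{scs}(\mathcal S)$ plays and misses each item with probability at most $2\varepsilon$.*

*(b) Every strategy satisfies*
$$\frac{9\,\mathbb EN}{T}+\frac{|A|\,\mathbb E\mu}{\varepsilon}\ge\frac{\mathrm{scs}(\mathcal S)}2.$$

### 4.1 The Game

Set
$$\beta=16KD,\qquad t_k=\beta^{k+1}\ \ (1\le k\le K),\qquad\varepsilon=2^{-(t_1+\dots+t_K)},$$
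$$M=2K/\varepsilon^2,\qquad T_0=8DMt_K.$$
Define integers $m_0=M$ and $m_k=2^{-t_k}m_{k-1}$, so that $m_K=\varepsilon M=2K/\varepsilon$. Since $(K+2)\ln\beta\le3K\beta<\beta^2/4$, we have
$$KD\,t_K\,e^{-t_1/4}=\tfrac1{16}\beta^{K+2}e^{-\beta^2/4}\le\tfrac1{16}.\tag{4.1}$$

An action is specified by a letter $a$ and a set $Y_w\subseteq[M]$ for each of the $D$ words $w$ containing $a$. If $a$ is the $k$-th letter of $w$, we require $|Y_w|=m_{k-1}$, and the action draws each item of $\{w\}\times Y_w$ with probability $t_k/T$. These probabilities sum to at most $DMt_K/T\le1$.

We say that such an action *plays the letter $a$*. The *items of $w$* are those in $\{w\}\times[M]$, and $U_w$ denotes the number of them not yet drawn.

### 4.2 A Supersequence Gives a Strategy

*Proof of Theorem 4.1(a).* Go through the letters of a shortest supersequence. For each letter, choose every $Y_w$ uniformly among the sets of the required size that contain as many undrawn items of $w$ as possible. Play the resulting action $T$ times, and call these plays a *block*.

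Fix a word $w$ and an occurrence of it in the supersequence. Suppose that $U_w\le m_{k-1}$ at the start of the block of its $k$-th letter. Then $Y_w$ contains all undrawn items of $w$. The number $Z$ of them that survive the block satisfies
$$\mathbb EZ\le m_{k-1}e^{-t_k}\le m_k/2.$$
Two given items both survive with probability $(1-2t_k/T)^T\le(1-t_k/T)^{2T}$, so $\mathrm{Var}\,Z\le\mathbb EZ$. By Chebyshev's inequality,
$$\Pr[Z>m_k]\le2/m_k\le\varepsilon/K.$$

A union bound over $k$ shows that finally $U_w\le m_K=\varepsilon M$, except with probability $\varepsilon$. Thus $\mathbb EU_w\le2\varepsilon M$ at the end. The strategy treats the items of $w$ symmetrically, so each is missed with probability at most $2\varepsilon$. $\square$

### 4.3 A Strategy Gives a Supersequence

*Proof of Theorem 4.1(b).* Run any strategy. Write down the letter $a$ whenever the number of its plays reaches a multiple of $T/8$. This produces a random string $\sigma$ with $|\sigma|\le8N/T$. We bound the number of words that $\sigma$ misses.

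Let $u_0=M$ and $u_k=t_Km_k$ for $k\ge1$. By (4.1),
$$u_{k-1}/u_k\ge2^{t_k}/t_K>1.\tag{4.2}$$
*Phase $k$* of a word $w=w_1\cdots w_K$ consists of the plays that begin with $u_k<U_w\le u_{k-1}$. A play lowers $U_w$ by at most one. Hence the phases occur in order, and phase $k$ starts with $U_w=u_{k-1}$. Call $w$

- *unfinished* if $U_w>u_K$ at the end;
- *expensive* if its letters are played more than $KDT$ times in total;
- *lucky* if, for some $k$, $U_w$ reaches $u_k$ although phase $k$ contains fewer than $T/8$ plays of $w_k$ and at most $KDT$ plays of letters of $w$.

If $w$ is none of these, then for every $k$ the letter $w_k$ is played at least $T/8$ times during phase $k$. It is therefore written down during that phase, and $w$ is a subsequence of $\sigma$.

**Claim 4.2.** *Each word is lucky with probability at most $Kt_Ke^{-t_1/4}$.*

*Proof.* Fix $w$ and $k$, write $U=U_w$, and condition on the history at the start of phase $k$. Give each play in this phase the weight
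$$\rho=\begin{cases}t_k/T&\text{if its letter is }w_k,\\ t_k/(\beta T)&\text{if its letter is }w_j\text{ with }j\ne k,\\0&\text{otherwise.}\end{cases}$$

The conditional probability $q$ that the play lowers $U$ is at most $\rho U$. Indeed, a play of $w_j$ has $q\le\min\{U,m_{j-1}\}\,t_j/T$. This suffices for $j=k$, and also for $j<k$ because then $t_j\le t_k/\beta$. For $j>k$,
$$q\le m_kt_K/T=u_k/T<U/T\le\rho U.$$

Within the phase we have $U\ge2$. So the conditional expectation of $1/U$ after the play is
$$\frac1U\Big(1+\frac q{U-1}\Big)\le\frac{e^{2\rho}}U.$$
Consequently
$$\Phi=\frac{u_{k-1}}U\exp\Big(-2\sum\rho\Big),$$
with the sum taken over the plays of the phase so far, is a nonnegative supermartingale starting at $1$. We freeze it when the phase ends or the strategy stops.

If phase $k$ makes $w$ lucky, its total weight is at most $t_k/8+KDt_k/\beta=3t_k/16$. By (4.2), $\Phi$ then reaches at least
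$$2^{t_k}e^{-3t_k/8}/t_K\ge e^{t_1/4}/t_K,$$
where we used $\ln2>5/8$. By the maximal inequality, this has probability at most $t_Ke^{-t_1/4}$. Summing over $k$ proves the claim. $\diamond$

We now count the three kinds of words, using $K|W|=D|A|$.

- By Claim 4.2 and (4.1), $K\cdot\mathbb E[\#\text{lucky}]\le|A|/16\le\mathrm{scs}(\mathcal S)/2$.
- Each play concerns exactly $D$ words, so $K\cdot\#\text{expensive}\le K\cdot DN/(KDT)=N/T$.
- There are $\mu|W|M$ undrawn items, and an unfinished word has more than $t_K\varepsilon M$ of them. As $t_K\ge D$, we get $K\cdot\#\text{unfinished}\le|A|\mu/\varepsilon$.

Applying (3.1) to $\sigma$ and taking expectations gives
$$\mathrm{scs}(\mathcal S)\le\frac{8\,\mathbb EN}T+\frac{\mathrm{scs}(\mathcal S)}2+\frac{\mathbb EN}T+\frac{|A|\,\mathbb E\mu}\varepsilon,$$
which is (b). $\square$

# Part II. Hardness of Collecting Rewards

In a No instance, every strategy either makes many plays or misses many times $\varepsilon$ of the items. We now arrange copies of the game so that both alternatives are costly. Accumulating losses over the levels of a recursive tree is familiar from the group Steiner lower bound of Halperin and Krauthgamer [HK03].

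## 5 From Small Losses to Large Losses

*Proof of Theorem 1.2.* Apply Theorem 3.1 with $G=36g$, and then Theorem 4.1. Put
$$\Delta=|X|,\qquad L=\frac1{4\varepsilon},\qquad T_j=\Delta^{j-1}T_0,\qquad H=2Lc\,T_0\Delta^{L-1}.$$

The states form the complete $\Delta$-ary tree of height $L$, with the leaves at height $0$. The children of each internal state are identified with $X$. A state of height $j\ge1$ has the actions of $\mathcal G_{T_j}$: drawing an item moves to that child, and drawing nothing stays put. Every non-root state also has its retreat action.

The numbers $L,M,T_0$ are at most $2^{2^{g^{O(1)}}}$. Hence, for an absolute constant $b$, the instance (including $H$ in unary) can be written down in time
$$|V(\Gamma)|^{\,2^{2^{g^b}}}.\tag{5.1}$$
This is polynomial for fixed $g$.

**The Yes case.** Suppose that $\mathrm{scs}(\mathcal S)\le c$. To explore an internal state, run the strategy of Theorem 4.1(a). Whenever a child is drawn, explore it recursively if it is new, and then retreat.

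Each play is followed by at most one retreat to the state where it was made. The total number of steps is therefore at most
$$2\sum_{j=1}^L\Delta^{L-j}cT_j=H.$$
Given that its parent is visited, a state is visited with probability at least $1-2\varepsilon$. So every state is visited with probability at least $(1-2\varepsilon)^L\ge1/2$.

**The No case.** Suppose that $\mathrm{scs}(\mathcal S)\ge Gc$. Fix a policy that stops at time $\tau$, with $\mathbb E\tau<\infty$. Let $P(v)$ be the probability that it visits $v$, and let $N_v$ be the number of non-retreat actions it takes at $v$.

Let $v$ have height $j\ge1$, and condition on the history up to the first visit to $v$. No child of $v$ has been visited yet. The non-retreat actions subsequently taken at $v$ form a strategy for $\mathcal G_{T_j}$, since all other steps can be simulated with private randomness. The items this strategy draws are exactly the visited children. Dividing Theorem 4.1(b) by $c\ge|A|$ and removing the conditioning, we obtain
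$$\frac{9\,\mathbb EN_v}{cT_j}+\frac1\varepsilon\Big(P(v)-\frac1\Delta\sum_{x\text{ child of }v}P(x)\Big)\ge\frac G2P(v).\tag{5.2}$$

Let $q_j$ be the average of $P(v)$ over the states of height $j$, and let $N_j$ be the sum of $N_v$ over these states. Then $q_0\le q_1\le\dots\le q_L=1$. Averaging (5.2) over the $\Delta^{L-j}$ states of height $j$ gives
$$\frac{18L\,\mathbb EN_j}H+4L(q_j-q_{j-1})\ge\frac G2q_j\ge\frac G2q_0.$$
We sum over $j=1,\dots,L$. The second term telescopes and $\sum_jN_j\le\tau$, so
$$q_0\le\frac1G\Big(\frac{36\,\mathbb E\tau}H+8\Big).$$

It remains to account for the internal states. There are fewer than $n/\Delta$ of them, and $\Delta=M|W|\ge K|W|\ge\mathrm{scs}(\mathcal S)\ge G$. Therefore
$$\mathbb ER(\tau)\le nq_0+\frac nG\le\frac ng\Big(1+\frac{\mathbb E\tau}H\Big).\qquad\square$$

## 6 Assembling the Reductions: Proof of Theorem 1.1

Take an instance of Theorem 1.2 with $g$ a multiple of $8$.

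**Orienteering and Soft Orienteering.** The optimum is at least $n/2$ in the Yes case and at most $2n/g$ in the No case.

**Discounted-Reward TSP.** Let $\gamma=1-1/(2H)$. Since $\gamma^H\ge1/2$, the optimum is at least $n/4$ in the Yes case.

For the No case, stop the policy at an independent time $\tau$ with $\Pr[\tau\ge t]=\gamma^t$. Its discounted reward equals $\mathbb ER(\tau)$, and $\mathbb E\tau<2H$. So the optimum is at most $3n/g$.

**$k$-TSP and Minimum Latency.** Let $k=\lceil n/2\rceil$. In the Yes case, repeat the policy independently. After $i$ repetitions, each state is unvisited with probability at most $2^{-i}$, so the latency is at most $2nH$. By Markov's inequality, fewer than $k$ states have then been visited with probability at most $2^{1-i}$. Hence $k$ states are reached in expected time at most $3H$.

In the No case, $\mathbb ER(gH/8)\le n/g+n/8\le n/4$. The latency is therefore at least $3ngH/32$. With probability at least $1/2$, fewer than $k$ states are visited by time $gH/8$, so the $k$-TSP optimum is at least $gH/16$.

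For all five problems, the two cases differ by a factor of at least $g/48$. This proves NP-hardness for every constant.

For the second assertion, let $g$ be the largest multiple of $8$ with $g^b\le\log\log\log|V(\Gamma)|$. By (5.1), the reduction takes time at most $|V(\Gamma)|^{\log|V(\Gamma)|}$. Hence $\log\log\log n\le\log\log\log|V(\Gamma)|+1$, and the gap is $\Omega((\log\log\log n)^{1/b})$. Any $\kappa<1/b$ works. $\square$

**Algorithms that execute a policy.** Let $\alpha\ge1$ be an integer. Suppose that a randomized algorithm executes an $\alpha$-approximate policy, using polynomial time per step. In the Yes case, this policy satisfies
$$\mathbb ER(12\alpha H)\ge\frac n{8\alpha}.$$
For Orienteering this is immediate. For Discounted-Reward TSP it holds because later visits contribute at most $ne^{-6\alpha}\le n/(8\alpha)$. For the other three problems it follows from Markov's inequality.

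In the No case, $\mathbb ER(12\alpha H)\le13\alpha n/g$, which is at most $n/(16\alpha)$ once $g\ge208\alpha^2$. Simulating the policy thus distinguishes the two cases. This gives $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.

# Part III. An Algorithm for Trees

In this part we prove Theorem 1.3. We show that $O(\log\log(1/\delta))$ rounds of adaptivity suffice in any sampling game if a $\delta$ fraction of the prize may be lost. On a tree, we then confine these losses to $\log n$ edges of each root path.

## 7 Sampling in Few Rounds

Consider a sampling game in which every item can be drawn by some action. For $z\in\mathbb R_+^X$, define
$$\|z\|=\min\Big\{\sum_af_a:\ f\ge0,\ \sum_af_ap_a\ge z\Big\}.$$
This function is monotone, convex and positively homogeneous. We write $\mathbf 1_S$ for the indicator vector of $S$. Our strategy will *claim* some items, each at most once and at a moment when it is drawn.

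**Lemma 7.1.** *Given prizes $\pi\in\mathbb R_+^X$, a price $\lambda>0$, an integer $J\ge1$ and an item $x^*$, put $\delta=\exp(-2^{J-1})$. There is a number $F\ge0$ with the following properties.*

*(a) An efficiently executable strategy has $\mathbb E[\text{claimed prize}]-\frac\lambda2\,\mathbb EN\ge F$.*

*(b) If any strategy makes $N^*$ plays and draws each item $x$ with probability $r_x$, then*
$$F\ge\pi_{x^*}r_{x^*}+(1-\delta)\sum_{x\ne x^*}\pi_xr_x-(J+1)\lambda\,\mathbb EN^*.$$

*(c) $F$ is the expectation of an efficiently samplable variable with values in $[0,(J+1)\sum_x\pi_x]$.*

*Proof.* Let $\theta_0=0$ and $\theta_j=2^{j-1}$ for $j\ge1$. Put $\ell_j=\theta_{j+1}-\theta_j$ and $\chi_j=1-e^{-\ell_j}\ge1/2$. For $S\subseteq X$, define
$$F_j(S)=\max\{\pi\cdot y-\lambda\ell_j\|y\|:\ 0\le y\le\chi_j\mathbf 1_S\}\qquad(0\le j<J),$$
$$F_J(S)=\mathbf 1[x^*\in S]\cdot\max\{0,\ \pi_{x^*}-\lambda\|\mathbf 1_{\{x^*\}}\|\}.$$
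These are values of linear programs. Let $(\xi_x)_{x\in X}$ be independent exponential variables of mean one. Set $S_j=\{x:\xi_x>\theta_j\}$ and $F=\mathbb E\sum_{j=0}^JF_j(S_j)$. This gives (c).

*The strategy.* Maintain a set $S$, initially $X$. In round $j=0,\dots,J-1$, let $y$ attain $F_j(S)$ and let $f$ attain $\|2\ell_jy\|$. Play each action $a$ an independent Poisson number of times, with mean $f_a$.

The items are then drawn independently in this round. Item $x$ is drawn with a known probability
$$d_x\ge1-e^{-2\ell_jy_x}\ge1-e^{-\ell_jy_x/\chi_j}\ge y_x,$$
where the last step uses concavity and $y_x\le\chi_j$. At its first draw in the round, claim $x$ with probability $y_x/d_x$. The expected claimed prize of the round, minus $\lambda/2$ times its expected number of plays, is exactly $F_j(S)$.

After the round, delete the claimed items from $S$. Delete each other item of $S$ with probability $(\chi_j-y_x)/(1-y_x)$. Every item thus leaves $S$ independently with probability $\chi_j$. By induction, $S$ has the law of $S_j$ at the start of round $j$.

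Finally, if $F_J(S)>0$, repeat the action most likely to draw $x^*$ until it does so, and claim $x^*$. This takes $\|\mathbf 1_{\{x^*\}}\|$ plays in expectation. Summing over the rounds gives (a).

*Comparison with another strategy.* We simulate the strategy in (b) in continuous time, using the variables $\xi_x$. While action $a$ is being played, each undrawn item $x$ accumulates exposure at rate $p_a(x)$. It is drawn when its exposure reaches $\xi_x$, and this ends the play. An independent clock, whose rate is the total probability of all other outcomes, may end the play earlier with one of those outcomes. By memorylessness, each play has the correct outcome distribution and expected duration one.

Let $z$ be the final exposure vector. If $f_a$ is the total time spent on action $a$, then $z\le\sum_af_ap_a$. Hence $\mathbb E\|z\|\le\mathbb EN^*$.

Let $\zeta_x\in[0,\infty]$ be the exposure that $x$ would receive if $\xi_x$ were replaced by $\infty$. It is independent of $\xi_x$. Almost surely, $x$ is drawn exactly when $\xi_x\le\zeta_x$, and $z_x=\min\{\xi_x,\zeta_x\}$. Therefore
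$$r_x=\mathbb E[1-e^{-\zeta_x}]=\mathbb Ez_x,\tag{7.1}$$
$$\Pr[x\text{ drawn},\ \xi_x>\theta_J]=\mathbb E\max\{0,\delta-e^{-\zeta_x}\}\le\delta r_x.\tag{7.2}$$

For $j<J$, set
$$y^j_x=\Pr[x\text{ drawn},\ \theta_j<\xi_x\le\theta_{j+1}\mid S_j].$$
The vector $y^j$ is feasible for $F_j(S_j)$. Moreover, $\ell_jy^j\le\mathbb E[z\mid S_j]$. For $j=0$ this follows from (7.1). For $j\ge1$ it holds because $z_x\ge\theta_j=\ell_j$ on the event defining $y^j_x$. Jensen's inequality now gives
$$\mathbb EF_j(S_j)\ge\mathbb E[\pi\cdot y^j]-\lambda\,\mathbb EN^*.$$

On the event that $x^*$ is drawn and $\xi_{x^*}>\theta_J$, we have $z\ge\mathbf 1_{\{x^*\}}$. Thus
$$\mathbb EF_J(S_J)\ge\pi_{x^*}\Pr[x^*\text{ drawn},\ \xi_{x^*}>\theta_J]-\lambda\,\mathbb EN^*.$$
Adding these $J+1$ inequalities and using (7.2) for $x\ne x^*$ proves (b). $\square$

## 8 From Sampling to Trees: Proof of Theorem 1.3

Delete the unreachable states. Let $J\ge1$ be the least integer with $\delta=\exp(-2^{J-1})\le1/(4\log n)$, so that $J=O(\log\log\log n)$. At each internal state, let $x^*$ be a child with a largest subtree, and call the edges to the other children *light*. As usual [ST83], every path from the root has at most $\log n$ light edges.

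**Prizes.** Fix a price $\lambda>0$. Set $\pi_v=1$ at each leaf. At an internal state, set $\pi_v=1+F$, where $F$ is given by Lemma 7.1 for the non-retreat actions at $v$ and the prizes of its children.

To explore $v$, run the strategy of Lemma 7.1(a). When a child is drawn, explore it recursively if it is claimed, and then retreat. Each play accounts for at most two steps. By induction on the height, exploring the root gives
$$\mathbb ER(\tau)-\tfrac\lambda4\,\mathbb E\tau\ge\pi_{\mathrm{root}}.\tag{8.1}$$

Now take any policy of expected duration at most $H$, and define $P(v)$ and $N_v$ as in Section 5. Conditioning on the first visit to $v$ and applying Lemma 7.1(b) gives
$$P(v)\pi_v\ge P(v)+P(x^*)\pi_{x^*}+(1-\delta)\sum_{x\ne x^*}P(x)\pi_x-(J+1)\lambda\,\mathbb EN_v,$$
where $x$ ranges over the children of $v$. Expand this inequality from the root. Each $P(v)$ receives a coefficient of at least $(1-\delta)^{\log n}\ge3/4$, and each cost term receives a coefficient of at most one. Hence
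$$\pi_{\mathrm{root}}\ge\tfrac34\mathrm{OPT}-(J+1)\lambda H.\tag{8.2}$$

The algorithm computes the prizes from the leaves upward, replacing each $F$ with an empirical mean. By Lemma 7.1(c) and Hoeffding's inequality, polynomially many samples give error at most $1/(8n)$ at every state with high probability. Here the samples stay polynomially bounded because (8.1) applies to every subtree. The errors weaken each of (8.1) and (8.2) by at most $1/8$. Exponentials are evaluated to polynomially many bits, which changes the expectations only by exponentially small amounts.

**Meeting the budget.** For each $k\in[n]$, try $\lambda=k/(4(J+1)H)$, and write $\bar R=\mathbb ER(\tau)$ for the resulting policy. Since $\pi_{\mathrm{root}}\ge1$, inequality (8.1) gives $\mathbb E\tau\le4\bar R/\lambda$, which is polynomial in $n$ and $H$. As $1\le R(\tau)\le n$, simulation yields an estimate $\hat R\in[\bar R,2\bar R]$ with high probability.

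Run the policy with probability $p=\min\{1,\lambda H/(4\hat R)\}$, and otherwise stop at once. The expected duration is at most $H$. The expected reward is at least
$$p\bar R\ge\min\{\bar R,\ \lambda H/8\}.$$

For $k=\lfloor\mathrm{OPT}\rfloor\ge\mathrm{OPT}/2$, inequalities (8.1) and (8.2) give $\bar R\ge\mathrm{OPT}/2-1/4\ge\mathrm{OPT}/4$. So for this $k$ we have $p\bar R\ge\mathrm{OPT}/(64(J+1))$. Choosing the $k$ that maximizes $p\hat R$ loses at most another factor of two. The approximation ratio is therefore $O(J)=O(\log\log\log n)$. $\square$

## 9 Conclusion

One-time rewards admit constant-factor approximations in graphs but, unless $\mathrm P=\mathrm{NP}$, not in Markov decision processes. The obstruction needs neither a complicated network nor a complicated reward function. It comes from ordering actions whose usefulness depends on earlier random outcomes.

For Soft Orienteering on trees, our upper and lower bounds are both powers of $\log\log\log n$. For general MDPs we give no new algorithm, and a wide gap remains.

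**Open Question 9.1.** Does Orienteering in general MDPs have a polynomial-time approximation with ratio $(\log\log n)^{O(1)}$?

Our algorithm relies on the budget being imposed only in expectation.

**Open Question 9.2.** Does Theorem 1.3 extend to a hard time limit and to discounted rewards?
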